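\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Hig}{\mathsf H}
\newcommand{\simh}{\approx}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}
\def\ad{\operatorname{ad}}
\def\id{\operatorname{id}}
\def\SL{\operatorname{SL}}
\def\Ext{\operatorname{Ext}}
\def\topdf{\texorpdfstring}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}

\title[Tensor products of Leavitt path algebras]{A Kirchberg--Phillips theorem for tensor products of Leavitt path algebras}
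\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classification of purely infinite simple nuclear $C^*$-algebras rests on Kirchberg's absorption theorems for the Cuntz algebras $\cO_2$ and $\cO_\infty$. The corresponding statements for Leavitt algebras are false. Over any field $\ell$ we construct a purely infinite simple algebra $\cO$, with the $K$-theory of $\ell$, which restores both absorption and classification up to polynomial homotopy. If $A$ and $B$ are finite tensor products of purely infinite simple Leavitt path algebras of finite graphs, then $A\otimes\cO$ and $B\otimes\cO$ are unitally homotopy equivalent if and only if there is a unit preserving equivalence between $A$ and $B$ in bivariant algebraic $K$-theory $kk$. For every unital algebra $R$, the group $kk(A,R)$ is the set of $M_2$-homotopy classes of full homomorphisms $A\to R\otimes\cO$, and the Quillen $K$-theory of $R\otimes\cO$ is the homotopy $K$-theory of $R$.
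\end{abstract}

\maketitle

\section{Introduction}

Let $\ell$ be a field. We write $L(E)$ for the Leavitt path algebra over $\ell$ of a graph $E$, and $L_n$ for that of the graph with one vertex and $n\le\infty$ loops. The Kirchberg--Phillips theorem \cite{phi} classifies unital, separable, nuclear, purely infinite simple $C^*$-algebras by Kasparov's $KK$-theory and the class of the unit. Its proof uses that every such algebra $\mathfrak A$ satisfies
\begin{equation}\label{intro:abs}
\mathfrak A\otimes\cO_2\cong\cO_2\quad\text{and}\quad\mathfrak A\otimes\cO_\infty\cong\mathfrak A
\end{equation}
(see \cite{kp}). Abrams, Louly, Pardo and Smith \cite{alps} asked for an algebraic version of the theorem. As explained in the survey \cite{ch}, an attempt to imitate the $C^*$-algebraic proof stops at \eqref{intro:abs}. Indeed, Ara and Corti\~nas \cite{ac} showed that $L_2\otimes L_2$ is not Morita equivalent to $L_2$, nor $L_\infty\otimes L_\infty$ to $L_\infty$; see also \cite{bs}.

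Corti\~nas and Montero \cite{cm2} followed instead R\o rdam's method for Cuntz--Krieger algebras, and classified the purely infinite simple Leavitt path algebras of finite graphs up to polynomial homotopy. Involutive and graded versions were obtained in \cite{cinv} and \cite{arn}. These proofs use that a homomorphism out of $L(E)$ can be modified freely, by multiplying the images of the edges by units. For a tensor product this destroys the commutation between the factors.

Here we show that there is an algebra which, up to homotopy, does for tensor products what $\cO_\infty$ does for $C^*$-algebras. Let $\cT$ be the class of finite tensor products each of whose factors is either $L_\infty$ or a purely infinite simple Leavitt path algebra of a finite graph. We write $\simh$ for polynomial homotopy of homomorphisms, and $\simh_{M_2}$ for homotopy after composition with the upper left corner inclusion into $2\times2$ matrices. Let $j$ be the canonical functor from algebras to the bivariant $K$-theory category $kk$ of \cite{ct}. A morphism $\xi\in kk(A,B)$ is \emph{unital} if it sends $[1_A]$ to $[1_B]$. The following is contained in Theorems \ref{thm:O} and \ref{thm:main}.

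\begin{thm}\label{intro:main}
There is a unital, central, purely infinite simple $\ell$-algebra $\cO$ such that the following hold for all $A,B\in\cT$.
\begin{itemize}
\item[i)] $A\otimes\cO$ and $B\otimes\cO$ are $M_2$-homotopy equivalent if and only if $j(A)\cong j(B)$.
\item[ii)] $A\otimes\cO$ and $B\otimes\cO$ are unitally homotopy equivalent if and only if there is a unital isomorphism $j(A)\cong j(B)$.
\end{itemize}
In both cases every such isomorphism in $kk$ is induced by an equivalence of algebras.
\end{thm}

Since $j(A\otimes L_2)=0$ and $j(A\otimes L_\infty)\cong j(A)$, we recover both parts of \eqref{intro:abs}.

\begin{coro}\label{intro:absorb}
For every $A\in\cT$, the algebra $A\otimes L_2\otimes\cO$ is unitally homotopy equivalent to $L_2\otimes\cO$, and $A\otimes L_\infty\otimes\cO$ is unitally homotopy equivalent to $A\otimes\cO$.
\end{coro}

The invariant can be read off from the graphs. Let $A\in\cT$ and let $E_1,\dots,E_n$ be the finite graphs which occur in it, with incidence matrices $A_{E_i}$. Put
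\begin{equation}\label{intro:H}
H_*(A)=H_*\Big(\bigotimes_{i=1}^n\big(\Z^{E_i^0}\xrightarrow{\,I-A_{E_i}^t\,}\Z^{E_i^0}\big)\Big),
\end{equation}
each factor being placed in degrees $1$ and $0$. These are the groups which appear in Matui's work on products of shifts of finite type \cite{matui}. The tensor product of the vectors $(1,\dots,1)$ defines a class $u_A\in H_0(A)$. In Section \ref{sec:inv} we prove the following.

\begin{thm}\label{intro:homology}
Assume that $-1$ is a square in $\ell$, and let $A,B\in\cT$. Then $A\otimes\cO$ and $B\otimes\cO$ are $M_2$-homotopy equivalent if and only if $H_*(A)\cong H_*(B)$ as graded groups. They are unitally homotopy equivalent if and only if there is such an isomorphism sending $u_A$ to $u_B$.
\end{thm}

Thus, over such a field, $L_3\otimes L_5\otimes\cO$ and $L_3\otimes L_3\otimes\cO$ are unitally homotopy equivalent, although the factors $L_5$ and $L_3$ have different $K$-theory.

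We also classify homomorphisms. Call a homomorphism $\phi:A\to S$ between unital algebras \emph{full} if $\phi(1)$ generates $S$ as an ideal, and write $[A,S]^f_{M_2}$ for the set of $M_2$-homotopy classes of full homomorphisms. The next result is proved in Theorems \ref{thm:O} and \ref{thm:kklift}. No simplicity or regularity is assumed of $R$.

\begin{thm}\label{intro:kklift}
Let $R$ be any unital algebra.
\begin{itemize}
\item[i)] $R\otimes\cO$ is $K$-regular, and there is a natural isomorphism $K_*(R\otimes\cO)\cong KH_*(R)$.
\item[ii)] For every $A\in\cT$ there is a natural bijection $[A,R\otimes\cO]^f_{M_2}\iso kk(A,R)$.
\end{itemize}
\end{thm}

The proofs have two ingredients. The first is the construction of $\cO$. It is the crossed product of an infinite tensor product by an acyclic group, arranged so that its identity is homotopic to an endomorphism whose image has a large commutant. The second is a form of Poincar\'e duality in which the triangle identity is a homotopy of algebra homomorphisms, and not merely an identity in $kk$. This property passes to tensor products, and it reduces the classification of homomorphisms to that of idempotents. Poincar\'e duality for graph algebras is due to Kaminker and Putnam \cite{kamput}. Corti\~nas \cite{cinv} proved it in the algebraic setting and used it to study homomorphisms out of a single Leavitt path algebra. For a single factor we obtain the required homotopy from the main technical theorem of \cite{cm2}.

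We do not settle the isomorphism question of \cite{alps}. Our classification is up to homotopy and after tensoring with $\cO$, and Proposition \ref{prop:length} shows that this factor cannot be omitted. The proofs apply to any algebra which has a homotopy dual in the sense of Section \ref{sec:dual}; we do not know how large that class is.

\medskip

The plan of the paper is the following. Section \ref{sec:prelim} collects the facts we need about $kk$, idempotents and units. In Section \ref{sec:D} we construct an auxiliary simple algebra $D$ whose infinite tensor power makes every algebra $K$-regular. The algebra $\cO$ is built from $D$ in Section \ref{sec:O}. Homotopy duals are introduced in Section \ref{sec:dual}, where we show that every algebra in $\cT$ has one (Theorem \ref{thm:dual}). Section \ref{sec:lift} proves part ii) of Theorem \ref{intro:kklift}, Section \ref{sec:main} proves Theorem \ref{intro:main}, and Section \ref{sec:inv} proves Theorem \ref{intro:homology}.

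\section{Bivariant \topdf{$K$}{K}-theory, full idempotents and units}\label{sec:prelim}

Algebras and tensor products are over $\ell$. We reorder tensor factors without comment, and write $\iota$ for any inclusion of the form $r\mapsto r\otimes1$. The category $kk$ is triangulated, and the functor $j$ is homotopy invariant, $M_\infty$-stable and excisive \cite{ct}. We often omit $j$ on objects. We write $X[n]$ for the $n$-fold suspension, so that $kk(\ell[n],R)=KH_n(R)$ is Weibel's homotopy $K$-theory \cite{weih}. The latter is Morita invariant and commutes with filtered colimits. Tensoring with an algebra induces a triangulated functor on $kk$, and if $f:A\to B$ is a homomorphism and $\xi\in kk(R,S)$, then
\begin{equation}\label{eq:nat}
j(f\otimes S)\circ(A\otimes\xi)=(B\otimes\xi)\circ j(f\otimes R).
\end{equation}

Let $\Gamma$ be Karoubi's cone. It consists of the $\N\times\N$ matrices over $\ell$ which have finitely many distinct entries and a bounded number of nonzero entries in each row and column. Put
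\[
\Sigma=\Gamma/M_\infty,\qquad \Omega=t(t-1)\ell[t],\qquad \Lambda=\ell[z,z^{-1}].
\]
By \cite{ct} we have $j(\Sigma\otimes R)\cong R[1]$ and $j(\Omega\otimes R)\cong R[-1]$, and the classes $[1]\in KH_0(\Lambda)$ and $[z]\in KH_1(\Lambda)$ give an isomorphism $\ell\oplus\ell[1]\cong j(\Lambda)$. By \cite[Sections 4 and 5]{cm1}, $\ell\to L_\infty$ is an isomorphism in $kk$, and for a finite graph $E$ without sinks there is a distinguished triangle
\begin{equation}\label{eq:tri}
j(R)^{E^0}\xrightarrow{\,I-A_E^t\,}j(R)^{E^0}\longrightarrow j(L(E)\otimes R).
\end{equation}
Hence $j(\cT)$ is contained in the triangulated subcategory $\cB\subset kk$ generated by $\ell$.

Call a unital algebra $N$ \emph{neutral} if $\iota:R\to R\otimes N$ induces an isomorphism in $KH_*$ for every unital $R$. Tensor products and directed unions of neutral algebras are neutral. If $N$ is neutral, the five lemma gives
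\begin{equation}\label{eq:neutral}
kk(X,R)\iso kk(X,R\otimes N)\qquad(X\in\cB).
\end{equation}

For a unital algebra $S$, let $U(S)$ be the group of units. Let $U(S)^0$ be the normal subgroup of the elements $u(1)$, where $u\in U(S[t])$ and $u(0)=1$. We shall use the following result of Corti\~nas and Montero.

\begin{thm}[{\cite[Theorem 1.8 and Corollary 2.11]{cm2}}]\label{thm:cm}
Let $S$ be a unital, purely infinite simple, $K_1$-regular algebra. Then $K_1(S)=U(S)/U(S)^0$. If $E$ is a finite graph and $L(E)$ is simple, then any two nonzero homomorphisms $L(E)\to S$ with the same class in $kk$ are $M_2$-homotopic.
\end{thm}

Two homomorphisms $\phi,\psi:A\to S$ of unital algebras are \emph{conjugate} if there are $x,y\in S$ with $yx=\phi(1)$ and $\psi(a)=x\phi(a)y$ for all $a$. Conjugate homomorphisms are $M_2$-homotopic \cite[Lemma 2.3]{cm1}. The relation $\simh_{M_2}$ is preserved by composition on either side and by tensoring with a homomorphism.

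We write $\sim$ for Murray--von Neumann equivalence and $\cV(S)$ for the monoid of equivalence classes of idempotent matrices. An idempotent is \emph{full} if it generates the unit ideal, and \emph{properly infinite} if its class $x\in\cV(S)$ satisfies $2x\le x$. The next lemma is due to Cuntz \cite{cuntz}.

\begin{lem}\label{lem:cuntz}
Assume that $1\in S$ is properly infinite. Then every element of $K_0(S)$ is the class of a full properly infinite idempotent of $S$. Two full properly infinite idempotent matrices with the same class in $K_0(S)$ are equivalent.
\end{lem}
\begin{proof}
Call $x\in\cV(S)$ large if it is full and properly infinite, that is, if it dominates every element. Let $x$ be large and write $x=2x+x'$. Then $o=x+x'$ is large and $x+o=x$. Hence $y+o=y$ for every large $y$. Suppose that $y$ is large and $x+r=y+r$. Since $r\le o$, we get $x=x+o=y+o=y$. Given $a,b\in\cV(S)$, write $o=b+b'$. Then $a+b'+o$ is large, has class $[a]-[b]$, and is dominated by the class of $1$.
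\end{proof}

\begin{lem}\label{lem:full}
Let $p\in S[t]$ be an idempotent. If $p(0)$ is full in $S$, then $p$ is full in $S[t]$.
\end{lem}
\begin{proof}
Let $I$ be the ideal generated by $p$; then $I=I^n$ for all $n\ge1$. Let $\partial_kf$ be the coefficient of $s^k$ in $f(t+s)$. By the Leibniz rule, $\partial_kI=\partial_k(I^{k+1})\subset I$. Thus $p(0)=\sum_k(-t)^k\partial_kp\in I$.
\end{proof}

\begin{lem}\label{lem:comm}
Let $R$ be a unital algebra and $N$ a unital purely infinite simple algebra. If $g,h\in U(R)$, then $ghg^{-1}h^{-1}\otimes1\in U(R\otimes N)^0$.
\end{lem}
\begin{proof}
Write $\equiv$ for congruence modulo $U(R\otimes N)^0$. For an idempotent $e\in N$ put $g_e=g\otimes e+1\otimes(1-e)$. If $e$ and $f$ are orthogonal and equivalent, then $g_e\equiv g_f$, because $\operatorname{diag}(g,g^{-1})$ is a product of elementary matrices. Let $p\ne1$ be an idempotent equivalent to $1$, and put $q=1-p$. Since $[q]=0$, Lemma \ref{lem:cuntz} gives an orthogonal decomposition $q=q_1+q_2$ with $q_1\sim q_2\sim q$. There is also an idempotent $q_3\in pNp$ with $q_3\sim q$. Thus $g_q$, $g_{q_1}$ and $g_{q_2}$ are all congruent to $g_{q_3}$. As $g_q=g_{q_1}g_{q_2}$, we get $g_q\equiv1$, and so $g\otimes1\equiv g_p$. Now choose orthogonal idempotents $p$ and $p'$, both equivalent to $1$. Then $g\otimes1\equiv g_p$ and $h\otimes1\equiv h_{p'}$, and $g_p$ commutes with $h_{p'}$.
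\end{proof}

\section{A neutral algebra which enforces \topdf{$K$}{K}-regularity}\label{sec:D}

A bijection $\N\sqcup\N\to\N$ gives a unital embedding $L_2\subset\Gamma$. Let $\Omega^+$ be the unitalization of $\Omega$ and put
\[
W=M_\infty\otimes\Omega+L_2\otimes1\subset\Gamma\otimes\Omega^+.
\]
This is an extension of $L_2$ by $M_\infty\otimes\Omega$. Since $j(L_2)=0$, the corner inclusion $\Omega\to W$ is an isomorphism in $kk$. Therefore $j(\Sigma\otimes W)\cong\ell$.

Let $b\in K_{-1}(\Omega)$ be the boundary of the class of $(0,1)$ for the extension $\Omega\to\ell[t]\to\ell\times\ell$. It generates $KH_{-1}(\Omega)=\Z$. Let $\beta\in K_0(\Sigma\otimes W)\cong K_{-1}(W)$ correspond to the image of $b$. Then $\beta$ is an isomorphism $\ell\to\Sigma\otimes W$ in $kk$. By Lemma \ref{lem:cuntz}, $\beta=[p]$ for a full properly infinite idempotent $p\in\Sigma\otimes W$. Put
\[
C=p(\Sigma\otimes W)p.
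\]
For unital $R$, the composite $R\to R\otimes C\subset R\otimes\Sigma\otimes W$ is $R\otimes\beta$, and the second map is the inclusion of a full corner. Hence $C$ is neutral. As $1$ is equivalent to an idempotent of $C$, the identity of $\Sigma\otimes W$ is conjugate to a nonzero homomorphism
\begin{equation}\label{map:kappa}
\kappa:\Sigma\otimes W\to C,\quad\text{and}\quad\kappa_*(\beta)=[1_C].
\end{equation}

\begin{lem}\label{lem:nk}
Let $S$ be a unital algebra, $n\in\Z$ and $y\in K_n(S[t])$. Then $x=y(1)-y(0)$ goes to zero in $K_n(S\otimes C^{\otimes k})$ for $k=\max\{n,1\}$.
\end{lem}
\begin{proof}
There are isomorphisms $K_n(S\otimes C)\cong K_n(S\otimes\Sigma\otimes W)\cong K_{n-1}(S\otimes W)$, natural in $S$. They carry $\iota_*x$ to $\pm x\cdot b$.

Assume that $n\le1$. Then $x\cdot b$ comes from the relative group $K_{n-1}(S\otimes\Omega^+,S\otimes\Omega)$. By excision in nonpositive degrees, this group is $K_{n-1}(S[t],S\otimes\Omega)$. There we have $x\cdot b=\pm\partial(0,x)$, as boundary maps are $K_*(S)$-linear. This is zero, because $(0,x)\in K_n(S\times S)$ is the image of $y-y(0)$.

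If $n\ge2$, then by naturality the image of $x$ in $K_{n-1}(S\otimes W)$ is again of the form $y'(1)-y'(0)$. By induction it goes to zero in $K_{n-1}(S\otimes W\otimes C^{\otimes(n-1)})\cong K_n(S\otimes C^{\otimes n})$.
\end{proof}

Next we embed $C$ in a simple algebra. The construction is an algebraic form of that of Kumjian \cite{kum}; see \cite{les} for the $K$-theory of general rings of this kind.

\begin{prop}\label{prop:D}
There is a neutral, central, purely infinite simple algebra $D$ which contains $C$ and $L_\infty$ as unital subalgebras.
\end{prop}
\begin{proof}
Consider the left $C$-module $V=C^{(\N)}$ and the right $C$-module $V'=\operatorname{Hom}_\ell(C,\ell)^{(\N)}$. They are paired nondegenerately. Let $D$ be generated over $C$ by elements $x_v$ and $y_f$, linear in $v\in V$ and $f\in V'$, subject to
\[
cx_v=x_{cv},\qquad y_fc=y_{fc},\qquad y_fx_v=f(v)\qquad(c\in C).
\]
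Since $(fc)(v)=f(cv)$, the diamond lemma gives
\[
D=\bigoplus_{m,n\ge0}D_{m,n},\qquad D_{m,n}=V^{\otimes m}\otimes C\otimes V'^{\otimes n}.
\]
Choosing a pair $(v,f)$ with $f(v)=1$ in each summand of $V$ and $V'$ we get a copy of $L_\infty$.

Let $0\ne d\in D$, and let $(m,n)$ be lexicographically least with $d_{m,n}\ne0$. There are a product $y$ of $m$ elements $y_f$ and a product $x$ of $n$ elements $x_v$ such that $c=yd_{m,n}x$ is a nonzero element of $C$. Then $ydx-c$ is a finite sum of terms which begin with some $x_{v'}$ or end with some $y_{f'}$. Choose a summand in which all these $v'$ and $f'$ vanish, and $v,f$ supported in it with $f(cv)=1$. Then $y_fydxx_v=1$. So $D$ is purely infinite simple. Similarly, for every $d$ there are $v,f$ with $f(v)=1$ and $y_fdx_v\in\ell$. If $d$ is central this element is $d$, so $D$ is central.

Grade $D$ by $|x_v|=1$ and $|y_f|=-1$. The part of degree zero is $F=\bigoplus_nD_{n,n}$. Each $D_{n,n}$ is an ideal in $\bigoplus_{k\le n}D_{k,k}$, with a complementary subalgebra, and is a directed union of matrix algebras over $C$. Fix $x=x_v$ and $y=y_f$ with $yx=1$. It follows that
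\[
KH_*(R\otimes F)=\bigoplus_{n\ge0}KH_*(R\otimes C),
\]
where the $n$-th summand is included by $c\mapsto x^ncy^n$. The algebra $R\otimes D$ is the corner skew Laurent polynomial ring of the endomorphism $\alpha(a)=xay$ of $R\otimes F$. So by \cite[Section 8]{abc} (see also \cite{tab}) there is a long exact sequence
\[
\cdots\to KH_n(R\otimes F)\xrightarrow{\,1-\alpha\,}KH_n(R\otimes F)\to KH_n(R\otimes D)\to\cdots.
\]
Since $\alpha$ shifts the summands, $KH_*(R\otimes C)\to KH_*(R\otimes D)$ is an isomorphism. Thus $D$ is neutral.
\end{proof}

We fix $D$ from now on. Say that a nonzero unital algebra $S$ is \emph{$D$-stable} if every finite subset of $S$ commutes with the image of some unital homomorphism $D\to S$. For example $D^{\otimes\infty}=\bigcup_nD^{\otimes n}$ is $D$-stable. If $S$ is $D$-stable, so is $R\otimes S$ for every nonzero unital $R$.

\begin{prop}\label{prop:stable}
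Let $S$ be a $D$-stable algebra.
\begin{itemize}
\item[i)] $S$ is $K$-regular, and so $K_*(S)=KH_*(S)$.
\item[ii)] Every element of $KH_0(S)$ is the class of a full idempotent of $S$, and full idempotent matrices with the same class are equivalent.
\item[iii)] If $S$ is simple, then it is purely infinite.
\item[iv)] If $\phi,\psi:A\to S$ are unital and $\phi\simh_{M_2}\psi$, then $\phi\simh\ad(u)\psi$ for some $u\in U(S)$.
\end{itemize}
\end{prop}
\begin{proof}
i) If $S_0\subset S$ is a finitely generated unital subalgebra, the inclusion factors through $\iota:S_0\to S_0\otimes D$. As $K$-theory commutes with filtered colimits, $K_n(S)\to K_n(S\otimes D)$ is injective. The same holds for each $S\otimes D^{\otimes k}$. Hence by Lemma \ref{lem:nk} the two evaluations $K_n(S[t])\to K_n(S)$ agree. Applying this to $S[s]$ and the homotopy $s\mapsto st$, we get $K_n(S)=K_n(S[s])$. Since polynomial rings over $S$ are $D$-stable, $S$ is $K$-regular. The equality with $KH$ follows from \cite[Proposition 1.5]{weih}.

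ii) Every idempotent matrix commutes with a unital copy of $L_\infty$, and so is properly infinite. Apply i) and Lemma \ref{lem:cuntz}.

iii) Let $s\ne0$ and write $1=\sum_ia_isb_i$. Choose $x_i,y_i$ commuting with $s$ such that $y_ix_k=\delta_{i,k}$. Then $(\sum_ia_iy_i)s(\sum_ix_ib_i)=1$. Also $S$ is not a division ring.

iv) Let $h_1,\dots,h_r:A\to M_2S[t]$ be a chain of elementary homotopies from $\phi\oplus0$ to $\psi\oplus0$. By Lemma \ref{lem:full} and induction each $h_i(1)$ is full, and by i) its class is $[1]$. By ii), applied to $S[t]$, there are a column $x_i$ and a row $y_i$ with $x_iy_i=h_i(1)$ and $y_ix_i=1$. Then $h'_i=y_ih_ix_i$ is a unital homomorphism $A\to S[t]$. The end of $h'_i$ and the beginning of $h'_{i+1}$ are conjugate by a unit of $S$. So are $\phi$ and the beginning of $h'_1$, and the end of $h_r'$ and $\psi$. Conjugating the $h_i'$ successively by units we obtain the required chain.
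\end{proof}

\section{The algebra \topdf{$\cO$}{O}}\label{sec:O}

Let $\cW$ be the smallest class of groups which contains the trivial group and is closed under directed unions, and under amalgamated products and HNN extensions whose vertex and edge groups lie in the class. The functor $K\times-$ preserves these three constructions, so $\cW$ is closed under finite products.

\begin{lem}\label{lem:assembly}
Let $G\in\cW$ act on a unital algebra $S$. Then the assembly map of spectra $KH(S)_{hG}\to KH(S\rtimes G)$ is a weak equivalence.
\end{lem}
\begin{proof}
We use the $KH$-version of Waldhausen's theorem \cite{wald}, proved by Bartels and L\"uck \cite[Sections 10 and 11]{bl}. It concerns ring inclusions which have a bimodule complement that is free as a one-sided module. It says that $KH$ sends generalized free products along such inclusions to homotopy pushouts, and generalized Laurent extensions to homotopy coequalizers. The inclusions $S\rtimes K\subset S\rtimes K'$, for subgroups $K\subset K'$, are of this type. Thus the target of the assembly map sends amalgamated products of groups to homotopy pushouts and HNN extensions to homotopy coequalizers. So does the source. Both commute with directed unions, and they agree for the trivial group.
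\end{proof}

We shall need Higman's group
\[
\Hig=\langle h_i\ (i\in\Z/4)\mid h_{i+1}h_ih_{i+1}^{-1}=h_i^2\rangle.
\]
It is built from free groups by HNN extensions and amalgamated products along free subgroups \cite{hig}, so it lies in $\cW$. It is acyclic \cite{dv}. The element $h_0=h_1h_0h_1^{-1}h_0^{-1}$ has infinite order. The next construction is in the spirit of the mitotic groups of \cite{bdh}.

\begin{prop}\label{prop:group}
There are acyclic groups $1=G_0\subset G_1\subset\cdots$ in $\cW$, with union $G$, an injective homomorphism $\theta:\Z\times G\to G$, and elements $v_n\in G_{n+2}$, such that the following hold for all $n\ge0$.
\begin{itemize}
\item[i)] If $u_n=v_0\cdots v_{n-1}$, then $\theta(0,g)=u_ngu_n^{-1}$ for all $g\in G_n$.
\item[ii)] $v_n$ is the commutator of two elements of $G_{n+2}$ which commute with $G_n$.
\item[iii)] There is $y\in G$ whose conjugates $gyg^{-1}$, $g\in G_n$, are distinct and lie outside $G_n$.
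\end{itemize}
\end{prop}
\begin{proof}
Put $G_1=\Hig$ and $u_0=1$, and let $\theta_0:\Z\times G_0\to G_1$ send the generator to $h_0$. Suppose that we have acyclic groups $G_n\subset G_{n+1}$ in $\cW$, an embedding $\theta_n:\Z\times G_n\to G_{n+1}$, and $u_n\in G_{n+1}$ with $\theta_n(0,g)=u_ngu_n^{-1}$ for $g\in G_n$. Form the amalgamated product
\[
K=G_{n+1}\ast_{\Z\times G_n}(\Z\times G_{n+1})
\]
along $\theta_n$ and the inclusion. The inclusion $\theta_{n+1}:\Z\times G_{n+1}\to K$ of the second factor extends $\theta_n$. Regard $G_{n+1}$ as the first factor and form the HNN extension
\[
K'=\langle K,v_n\mid v_ngv_n^{-1}=u_n^{-1}\theta_{n+1}(0,g)u_n\quad(g\in G_{n+1})\rangle.
\]
Then $u_{n+1}=u_nv_n$ implements $\theta_{n+1}(0,-)$, and $v_n$ commutes with $G_n$. Considering the exponent sum in $v_n$, we see that $G_n$ and $v_n$ generate a copy of $G_n\times\Z$. Finally put
\[
G_{n+2}=\big(K'\ast_{G_n\times\Z}(G_n\times\Hig)\big)\ast\Hig,
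\]
where $v_n$ is identified with $(1,h_0)$. This group is in $\cW$ and ii) holds. Any nontrivial element $y$ of the last free factor satisfies iii).

It remains to check that $G_{n+2}$ is acyclic; we use Mayer--Vietoris sequences. The map $\Z\times G_n\to\Z\times G_{n+1}$ is a homology isomorphism, hence so is $G_{n+1}\to K$, and $K$ is acyclic. Thus $K'$ has the homology of a circle, with $H_1$ generated by $v_n$. So $G_n\times\Z\to K'$ is a homology isomorphism, and the group in parentheses has the homology of $G_n\times\Hig$, which is acyclic. This completes the induction. Let $\theta$ be the union of the $\theta_n$.
\end{proof}

Let $D^{\otimes G}$ be the infinite tensor product of copies of $D$ indexed by the elements of $G$, and write $d_h$ for the element $d\in D$ placed at $h\in G$. Let $G$ act by conjugation on the indices, so that $g(d_h)=d_{ghg^{-1}}$. Put
\[
\cO=D^{\otimes G}\rtimes G,\qquad \cO^{(n)}=D^{\otimes G_n}\rtimes G_n.
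\]
Thus $\cO$ is the increasing union of the subalgebras $\cO^{(n)}$.

\begin{thm}\label{thm:O}
The algebra $\cO$ is neutral, $D$-stable, central and purely infinite simple. There is a unital homomorphism
\[
\mu:D\otimes\cO\to\cO
\]
such that the endomorphism $\sigma(x)=\mu(1\otimes x)$ is homotopic to the identity. For every unital algebra $R$, the algebra $R\otimes\cO$ is $K$-regular and $K_*(R\otimes\cO)\cong KH_*(R)$.
\end{thm}
\begin{proof}
The inclusion $R\to R\otimes D^{\otimes G}$ is equivariant for the trivial action on $R$, and is a $KH$-equivalence. As $G$ is acyclic, Lemma \ref{lem:assembly} gives
\[
KH(R)\simeq KH(R)_{hG}\simeq KH(R\otimes D^{\otimes G})_{hG}\simeq KH(R\otimes\cO).
\]
So $\cO$ is neutral.

Define $\sigma:\cO\to\cO$ by $\sigma(g)=\theta(0,g)$ and $\sigma(d_h)=d_{\sigma(h)}$. Let $a\in G$ be the image under $\theta$ of the generator of $\Z$. Then $a$ commutes with $\sigma(G)$ and does not belong to it. Hence each $d_a$ commutes with $\sigma(\cO)$, and $\mu(d\otimes x)=d_a\sigma(x)$ is a unital homomorphism. By Proposition \ref{prop:group} i), $\sigma$ agrees with $\ad(u_n)$ on $\cO^{(n)}$. So the copy $d\mapsto u_n^{-1}d_au_n$ of $D$ commutes with $\cO^{(n)}$. In particular $\cO$ is $D$-stable, and the last assertion of the theorem follows from Proposition \ref{prop:stable} i).

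Let $Y_n$ be the commutant of $\cO^{(n)}$ in $\cO$. By Proposition \ref{prop:group} ii), $v_n$ is the commutator of two units of $Y_n\cap\cO^{(n+2)}$. There is a unital copy of $D$ which commutes with $\cO^{(n+2)}$, and it lies in $Y_n$. So by Lemma \ref{lem:comm} there is $v_n(t)\in U(Y_n[t])$ with $v_n(0)=1$ and $v_n(1)=v_n$. Put $u_n(t)=v_0(t)\cdots v_{n-1}(t)$ and
\[
h(x)=u_n(t)\,x\,u_n(t)^{-1}\qquad(x\in\cO^{(n)}).
\]
This does not depend on $n$, because $v_m(t)$ commutes with $\cO^{(n)}$ for $m\ge n$. Hence $h$ is a homomorphism $\cO\to\cO[t]$. It is an elementary homotopy from $\id$ to $\sigma$.

Let $0\ne x=\sum_{g\in F}c_gg\in\cO^{(n)}$, with $F$ finite and $c_g\in D^{\otimes G_n}$. Let $y$ be as in Proposition \ref{prop:group} iii), and let $e\in D$ be an idempotent other than $0$ and $1$. If $x$ is central, then $xe_y=e_yx$ gives $c_g=0$ for $g\ne1$; since $D^{\otimes G}$ is central, $x\in\ell$. To show that an arbitrary $x\ne0$ generates the unit ideal, we may assume that $c_1\ne0$. The idempotent
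\[
p=e_y\prod_{g\in F\setminus\{1\}}(1-e)_{gyg^{-1}}
\]
commutes with all the $c_g$, and $pgp=0$ for $g\in F\setminus\{1\}$. So $pxp=pc_1$ is a nonzero element of the simple algebra $D^{\otimes G}$. Thus $\cO$ is simple, and it is purely infinite by Proposition \ref{prop:stable} iii).
\end{proof}

Put $\mu_0=\id$ and $\mu_{n+1}=\mu\circ(D\otimes\mu_n)$. These are unital homomorphisms $\mu_n:D^{\otimes n}\otimes\cO\to\cO$, and they satisfy
\begin{equation}\label{eq:mu}
\mu_{m+n}=\mu_m\circ(D^{\otimes m}\otimes\mu_n),\qquad\mu_n(1\otimes x)=\sigma^n(x).
\end{equation}

\section{Poincar\'e duality up to homotopy}\label{sec:dual}

Let $A$ and $A^\vee$ be unital algebras and $\varepsilon:A\otimes A^\vee\to D^{\otimes m}$ a nonzero homomorphism. For a unital algebra $R$, an idempotent $e\in A^\vee\otimes R$ defines a homomorphism
\[
Z_e:A\to D^{\otimes m}\otimes R,\qquad Z_e(a)=(\varepsilon\otimes R)(a\otimes e).
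\]
Since $D^{\otimes m}$ is simple, $Z_e$ is full whenever $e$ is. If $e\sim e'$, then $Z_e$ and $Z_{e'}$ are conjugate. More generally, for $x\in KH_0(A^\vee\otimes R)=kk(\ell,A^\vee\otimes R)$ put
\[
Z_x=j(\varepsilon\otimes R)\circ(A\otimes x)\in kk(A,D^{\otimes m}\otimes R).
\]
Then $Z_{[e]}=j(Z_e)$, and by \eqref{eq:nat},
\begin{equation}\label{eq:Znat}
Z_{(A^\vee\otimes\xi)x}=(D^{\otimes m}\otimes\xi)\circ Z_x\qquad(\xi\in kk(R,R')).
\end{equation}
We say that $A$ \emph{has a homotopy dual} if $j(A)\in\cB$ and there are $A^\vee$, $m$ and $\varepsilon$ as above and a full idempotent $c\in A^\vee\otimes A$ such that
\[
Z_c\simh_{M_2}\iota:A\to D^{\otimes m}\otimes A.
\]

\begin{thm}\label{thm:dual}
Every algebra in $\cT$ has a homotopy dual.
\end{thm}

The theorem follows from Lemmas \ref{lem:tenso} and \ref{lem:linf} and Proposition \ref{prop:le} below.

\begin{lem}\label{lem:tenso}
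If $A_1$ and $A_2$ have homotopy duals, then so does $A_1\otimes A_2$.
\end{lem}
\begin{proof}
The functor $A_1\otimes-$ is triangulated and sends $\ell$ into $\cB$, so it preserves $\cB$. Take $A_1^\vee\otimes A_2^\vee$, $\varepsilon_1\otimes\varepsilon_2$ and $c_1\otimes c_2$. Then $Z_{c_1\otimes c_2}=Z_{c_1}\otimes Z_{c_2}\simh_{M_2}\iota\otimes Z_{c_2}\simh_{M_2}\iota\otimes\iota$.
\end{proof}

\begin{lem}\label{lem:linf}
$L_\infty$ has a homotopy dual.
\end{lem}
\begin{proof}
Take $A^\vee=\ell$, $c=1$ and a unital embedding $\varepsilon:L_\infty\to D$. It suffices to show that the two inclusions $L_\infty\to L_\infty\otimes L_\infty$ are homotopic. A unital homomorphism out of $L_\infty$ is a family $(x_i,y_i)_{i\ge1}$ with $y_ix_k=\delta_{i,k}$. Choose $g\in\SL_2(\ell[t])$ with $g(0)=1$ and $g(1)=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$. Two families $(x_i,y_i)$ and $(x_i',y_i')$ which are orthogonal, in the sense that $y_ix'_k=y'_ix_k=0$, are joined by the homotopy
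\[
(g_{11}x_i+g_{21}x_i',\ g_{22}y_i-g_{12}y_i').
\]
Now let $(x_i,y_i)$ be the generators of $L_\infty$. Let $g_k$ act by $g$ on the span of $x_k,x_{k+1}$, contragrediently on that of $y_k,y_{k+1}$, and trivially on the other generators. The elements $g_1\cdots g_nx_i$ and $g_1\cdots g_ny_i$ do not depend on $n\ge i$. They give a homotopy from $(x_i,y_i)$ to $(x_{i+1},y_{i+1})$. Finally, the families $(x_{i+1}\otimes1,y_{i+1}\otimes1)$ and $(1\otimes x_{i+1},1\otimes y_{i+1})$ are both orthogonal to $(x_1x_i\otimes x_1,y_iy_1\otimes y_1)$.
\end{proof}

Let $E$ be a finite graph such that $A=L(E)$ is purely infinite simple. Then $E$ has no sinks. We use the Fock space construction of \cite{kamput}. Fix a bijection between $\N$ and the set of finite paths of $E$, vertices included. For a vertex or an edge $e$, let $\lambda_e,\rho_e\in\Gamma$ be the matrices of the partial maps $\alpha\mapsto e\alpha$ and $\alpha\mapsto\alpha e$. Let $*$ denote transposition, combined with the involution of $A$ for matrices over $A$. Modulo $M_\infty$, the $\lambda_e$ and $\lambda_e^*$ satisfy the defining relations of $L(E)$ and commute with the $\rho_f$ and $\rho_f^*$, since these identities can fail only on paths of length at most one. So we have a unital homomorphism $\lambda:A\to\Sigma$ whose commutant $P\subset\Sigma$ contains the classes of all $\rho_f$ and $\rho^*_f$. In $P\otimes A$ put
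\[
q=\sum_{v\in E^0}\rho_v\otimes v,\qquad w=\sum_{e\in E^1}\rho_e\otimes e^*.
\]
The Cuntz--Krieger relations give $w=qwq$ and $w^*w=ww^*=q$. Hence there is a homomorphism $\omega:\Lambda\to P\otimes A$ with $\omega(1)=q$ and $\omega(z)=w$. Let $\fs\in\Gamma$ be the shift $n\mapsto n+1$; its class in $\Sigma$ is a unit. Writing $|a|$ for the degree of a homogeneous element of $A$, define homomorphisms $\pi,\pi':A\otimes\Lambda\to\Sigma\otimes A$ by
\[
\pi(a\otimes z^k)=(\lambda(a)\otimes1)\,\omega(z^k),\qquad\pi'(a\otimes z^k)=\fs^{|a|+k}\otimes a.
\]

\begin{lem}\label{lem:fock}
$j(\pi)=j(\pi')$.
\end{lem}
\begin{proof}
Let $\widehat\Gamma(A)$ be Wagoner's cone of all row and column finite matrices over $A$, and put $\widehat\Sigma(A)=\widehat\Gamma(A)/M_\infty A$. Both $\Gamma\otimes A$ and $\widehat\Gamma(A)$ are infinite sum rings, and so vanish in $kk$. Hence $\Sigma\otimes A\to\widehat\Sigma(A)$ is an isomorphism in $kk$, and it is enough to show that $\pi$ and $\pi'$ are conjugate in $\widehat\Sigma(A)$.

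Let $X\in\widehat\Gamma(A)$ have rows indexed by integers $n\ge0$ and columns indexed by paths, with $X_{n,\alpha}=\alpha$ if $|\alpha|=n$ and $X_{n,\alpha}=0$ otherwise. Since $\sum_{|\alpha|=n}\alpha\alpha^*=1$ we have $XX^*=1$. Since $\alpha^*\alpha'=\delta_{\alpha,\alpha'}r(\alpha)$ for paths of equal length we have $X^*X=q$. Comparing entries, we get
\[
X(\lambda_v\otimes1)=(1\otimes v)X,\qquad X(\lambda_e\otimes1)=(\fs\otimes e)X,\qquad Xw=(\fs\otimes1)X
\]
for $v\in E^0$ and $e\in E^1$. For the last identity, the $(|\alpha|+1,\alpha)$ entry on the left is $\sum_e\alpha ee^*=\alpha$. These identities and their adjoints show that $\pi'=X\pi(-)X^*$ on generators.
\end{proof}

\begin{prop}\label{prop:le}
$A=L(E)$ has a homotopy dual.
\end{prop}
\begin{proof}
With $\kappa$ as in \eqref{map:kappa}, define
\[
\varepsilon_0:A\otimes(P\otimes W)\to D,\qquad\varepsilon_0(a\otimes y\otimes y')=\kappa(\lambda(a)y\otimes y').
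\]
We first find $x\in KH_0(P\otimes W\otimes A)$ with $Z_x=j(\iota)$. Let $\tau:\Lambda\to\Sigma$ send $z$ to $\fs$. As $[\fs]$ generates $KH_1(\Sigma)$, the map $j(\tau)$ has a right inverse. So there is $\beta_0\in KH_0(\Lambda\otimes W)$ with $(\tau\otimes W)_*\beta_0=\beta$. Put $x_0=(\omega\otimes W)_*\beta_0$. Then
\[
Z_{x_0}=j(\kappa\otimes A)\circ j(\pi\otimes W)\circ(A\otimes\beta_0).
\]
By Lemma \ref{lem:fock} we may replace $\pi$ by $\pi'$. Let $\delta:A\to A\otimes\Lambda$ be the homomorphism $\delta(a)=a\otimes z^{|a|}$ and let $\nu:\Lambda\otimes\Lambda\to\Lambda$ be multiplication. Then $\pi'=(A\otimes\tau\nu)(\delta\otimes\Lambda)$. So by \eqref{eq:nat},
\[
Z_{x_0}=(A\otimes\chi)\circ j(\delta),\quad\text{where}\quad\chi=j\big(\kappa\circ(\tau\nu\otimes W)\big)\circ(\Lambda\otimes\beta_0)\in kk(\Lambda,D).
\]
An element of $kk(\Lambda,D)$ is determined by its values on $[1]$ and $[z]$. By \eqref{map:kappa}, $\chi[1]=[1_D]$. Since $D$ is neutral, $\chi[z]$ is the class of a scalar $u\in U(\ell)$. Hence $\chi$ is the class of the unital homomorphism $z\mapsto u$. Thus $Z_{x_0}=j(\iota\gamma)$, where $\gamma$ is the automorphism $\gamma(a)=u^{|a|}a$ of $A$. By \eqref{eq:Znat}, the class $x=(P\otimes W\otimes\gamma^{-1})_*x_0$ satisfies $Z_x=j(\iota)$.

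By Proposition \ref{prop:stable} ii), the image of $x$ in $KH_0(P\otimes W\otimes A\otimes D^{\otimes\infty})$ is the class of a full idempotent $c$. Then
\[
Z_c,\ \iota:A\to D\otimes A\otimes D^{\otimes\infty}
\]
are nonzero homomorphisms with the same class in $kk$. Their target is simple, because $D$ is central simple. It is purely infinite and $K_1$-regular by Proposition \ref{prop:stable}. So $Z_c\simh_{M_2}\iota$ by Theorem \ref{thm:cm}. As $A$ is finitely generated, the idempotent $c$, an identity expressing that it is full, and the homotopies involve only finitely many factors $D^{\otimes k}\subset D^{\otimes\infty}$. Take $A^\vee=P\otimes W\otimes D^{\otimes k}$ and $\varepsilon=\varepsilon_0\otimes D^{\otimes k}$.
\end{proof}

\section{Realizing \topdf{$kk$}{kk}-maps by full homomorphisms}\label{sec:lift}

\begin{prop}\label{prop:lift}
Let $A$ have a homotopy dual and let $R$ be a unital algebra.
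\begin{itemize}
\item[i)] For every $\xi\in kk(A,R)$ there are $n\ge0$ and a full homomorphism $\phi:A\to R\otimes D^{\otimes n}$ with $j(\phi)=j(\iota)\xi$.
\item[ii)] If $\phi,\psi:A\to R$ are full and $j(\phi)=j(\psi)$, then $\iota\phi\simh_{M_2}\iota\psi$ as homomorphisms $A\to R\otimes D^{\otimes n}$, for some $n\ge0$.
\end{itemize}
\end{prop}
\begin{proof}
We may assume that $R\ne0$. Let $A^\vee$, $m$, $\varepsilon$ and $c$ be as in the definition of a homotopy dual.

i) Put $x=(A^\vee\otimes\xi)[c]\in KH_0(A^\vee\otimes R)$. By \eqref{eq:Znat} and \eqref{eq:nat},
\[
Z_x=(D^{\otimes m}\otimes\xi)\circ j(\iota)=j(\iota)\circ\xi.
\]
Apply Proposition \ref{prop:stable} ii) to $A^\vee\otimes R\otimes D^{\otimes\infty}$. For some $k$ we get a full idempotent $e\in A^\vee\otimes R\otimes D^{\otimes k}$ whose class is the image of $x$. Take $\phi=Z_e$ and $n=m+k$.

ii) The idempotents $e=(A^\vee\otimes\phi)(c)$ and $e'=(A^\vee\otimes\psi)(c)$ of $A^\vee\otimes R$ are full, because $c$, $\phi$ and $\psi$ are. They have the same class in $KH_0$. By Proposition \ref{prop:stable} ii) they become equivalent in $A^\vee\otimes R\otimes D^{\otimes k}$ for some $k$. So $Z_e$ and $Z_{e'}$ become conjugate in $D^{\otimes m}\otimes R\otimes D^{\otimes k}$. On the other hand,
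\[
\iota\phi=(D^{\otimes m}\otimes\phi)\circ\iota\simh_{M_2}(D^{\otimes m}\otimes\phi)\circ Z_c=Z_e,
\]
and in the same way $\iota\psi\simh_{M_2}Z_{e'}$.
\end{proof}

\begin{thm}\label{thm:kklift}
Let $A$ have a homotopy dual and let $R$ be a unital algebra. Then both canonical maps
\[
[A,R\otimes\cO]^f_{M_2}\longrightarrow kk(A,R\otimes\cO)\longleftarrow kk(A,R)
\]
are bijective.
\end{thm}
\begin{proof}
The second map is bijective by \eqref{eq:neutral} and Theorem \ref{thm:O}. To see that the first is onto, compose the homomorphism of Proposition \ref{prop:lift} i) with the map induced by a unital embedding $D^{\otimes n}\to\cO$. Let $\phi,\psi:A\to R\otimes\cO$ be full, with $j(\phi)=j(\psi)$. By Proposition \ref{prop:lift} ii) they become $M_2$-homotopic in $R\otimes D^{\otimes n}\otimes\cO$. Composing with $R\otimes\mu_n$ and using \eqref{eq:mu}, we get $(R\otimes\sigma^n)\phi\simh_{M_2}(R\otimes\sigma^n)\psi$. Since $\sigma\simh\id$, it follows that $\phi\simh_{M_2}\psi$.
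\end{proof}

\section{The classification theorem}\label{sec:main}

In view of Theorem \ref{thm:dual}, the following result implies Theorem \ref{intro:main}.

\begin{thm}\label{thm:main}
Let $A$ and $B$ have homotopy duals.
\begin{itemize}
\item[i)] If $\xi\in kk(A,B)$ is an isomorphism, then there are homomorphisms $\Phi:A\otimes\cO\to B\otimes\cO$ and $\Psi:B\otimes\cO\to A\otimes\cO$ such that $j(\Phi\iota)=j(\iota)\xi$, $\Psi\Phi\simh_{M_2}\id$ and $\Phi\Psi\simh_{M_2}\id$.
\item[ii)] If $\xi$ is also unital, then $\Phi$ and $\Psi$ can be taken unital, with $\Psi\Phi\simh\id$ and $\Phi\Psi\simh\id$.
\item[iii)] Conversely, every $M_2$-homotopy equivalence $\Phi:A\otimes\cO\to B\otimes\cO$ induces an isomorphism $j(A)\cong j(B)$, which is unital if $\Phi$ is.
\end{itemize}
\end{thm}
\begin{proof}
For a homomorphism $\phi:A\to B\otimes D^{\otimes n}$ put
\[
\widetilde\phi=(B\otimes\mu_n)\circ(\phi\otimes\cO):A\otimes\cO\to B\otimes\cO.
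\]
The assignment $\phi\mapsto\widetilde\phi$ preserves $M_2$-homotopy. By \eqref{eq:mu}, it has two further properties. First, if $\phi$ is regarded as a map to $B\otimes D^{\otimes n}\otimes D^{\otimes k}$, then $\widetilde\phi$ is replaced by $\widetilde\phi\circ(A\otimes\sigma^k)$, which is homotopic to $\widetilde\phi$. Second, if $\psi:B\to A\otimes D^{\otimes m}$ and $\eta=(\psi\otimes D^{\otimes n})\phi$, then $\widetilde\psi\,\widetilde\phi=\widetilde\eta$.

i) By Proposition \ref{prop:lift} i) there are full homomorphisms $\phi$ and $\psi$ as above with $j(\phi)=j(\iota)\xi$ and $j(\psi)=j(\iota)\xi^{-1}$. Then $\eta:A\to A\otimes D^{\otimes(m+n)}$ is full and $j(\eta)=j(\iota)$. By Proposition \ref{prop:lift} ii), $\eta$ and $\iota$ become $M_2$-homotopic after adding finitely many factors $D$. Therefore
\[
\widetilde\psi\,\widetilde\phi=\widetilde\eta\simh_{M_2}\widetilde\iota=A\otimes\sigma^{m+n}\simh\id.
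\]
By symmetry $\widetilde\phi\,\widetilde\psi\simh_{M_2}\id$. Put $\Phi=\widetilde\phi$ and $\Psi=\widetilde\psi$. Since $\mu_n$ is unital, $j(\Phi\iota)=j(\iota)\xi$.

ii) The idempotents $\Phi(1)$ and $\Psi(1)$ are full and have class $[1]$. By Proposition \ref{prop:stable} ii) we may replace $\Phi$ and $\Psi$ by conjugate unital homomorphisms. By Proposition \ref{prop:stable} iv), $\Psi\Phi$ and $\Phi\Psi$ are then homotopic to inner automorphisms. So $\Phi$ has a left and a right inverse in the homotopy category of unital algebras, and is an isomorphism there. Replace $\Psi$ by a representative of its inverse.

iii) By \eqref{eq:neutral}, $\Phi$ gives isomorphisms
\[
kk(X,A)\cong kk(X,A\otimes\cO)\cong kk(X,B\otimes\cO)\cong kk(X,B),
\]
natural in $X\in\cB$. As $j(A),j(B)\in\cB$, Yoneda's lemma yields an isomorphism $j(A)\cong j(B)$. Taking $X=\ell$ we see that it is unital if $\Phi$ is.
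\end{proof}

Some stabilization is necessary. This follows from a standard dimension count, which goes back to Resco \cite{resco}.

\begin{prop}\label{prop:length}
Let $A$ and $B$ be tensor products of, respectively, $m$ and $n$ purely infinite simple Leavitt path algebras of finite graphs. If there is a nonzero homomorphism $\phi:A\to B$, then $m\le n$.
\end{prop}
\begin{proof}
Choosing a cycle in each graph we get a polynomial subalgebra $\ell[x_1,\dots,x_m]\subset A$. As $A$ is simple, $\phi$ embeds it unitally in $B'=\phi(1)B\phi(1)$. Let $F=\ell(t_1,\dots,t_m)$. For any $\ell[x]$-module $M$, the sequence $(x_i-t_i)_i$ is regular on $M[t]$. So it is regular on the localization $M\otimes F$, with quotient $M\otimes_{\ell[x]}\ell(x)$. Hence the Koszul complex of the elements $\phi(x_i)-t_i$ is a free resolution of a right $B'\otimes F$-module $Q$, and
\[
\Ext^m_{B'\otimes F}(Q,B'\otimes F)=B'\otimes_{\ell[x]}\ell(x)\ne0.
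\]
On the other hand $L(E)$, being a universal localization of a path algebra, has a projective bimodule resolution of length one. So $B\otimes F$ has global dimension at most $n$, and it is Morita equivalent to $B'\otimes F$.
\end{proof}

Thus the tensor powers of $L_2$ are pairwise inequivalent, while by Corollary \ref{intro:absorb} they all become unitally homotopy equivalent after tensoring with $\cO$.

\section{Computing the invariant}\label{sec:inv}

Let $M$ be a finitely generated abelian group with a presentation $0\to\Z^a\to\Z^b\to M\to0$. Write $\ell M\in\cB$ for the cone of the corresponding map $\ell^a\to\ell^b$. We have $KH_0(\ell M)=M$ and $KH_k(\ell M)=0$ for $k<0$, and the map $KH_1(\ell^b)\to KH_1(\ell M)$ is onto. Any isomorphism $M\cong M'$ lifts to an isomorphism of presentations after adding identity maps to them. So it is induced by an isomorphism $\ell M\cong\ell M'$.

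\begin{lem}\label{lem:order}
If $-1$ is a square in $\ell$, then $d\cdot\id=0$ in $kk(L_{d+1},L_{d+1})$ for all $d\ge1$.
\end{lem}
\begin{proof}
Let $e_0,\dots,e_d$ be the loops. The endomorphism $\phi(a)=\sum_ie_iae_i^*$ has class $(d+1)\id$. We have $\phi(e_k)=ue_k$, where $u=\sum_{i,k}e_ie_ke_i^*e_k^*$. This is the image of the flip permutation matrix under the standard embedding $M_{(d+1)^2}\to L_{d+1}$. So its class in $K_1(L_{d+1})$ is that of the scalar
\[
(-1)^{d(d+1)/2}=\big(\sqrt{-1}^{\,d+1}\big)^d.
\]
This class is zero because $d[1]=0$ in $K_0(L_{d+1})$. The algebra $L_{d+1}$ is $K_1$-regular \cite[Example 5.5]{cm1}, so by Theorem \ref{thm:cm} there is a polynomial path of units $u(t)$ from $1$ to $u$. Then $e_k\mapsto u(t)e_k$, $e_k^*\mapsto e_k^*u(t)^{-1}$ is a homotopy from $\id$ to $\phi$.
\end{proof}

\begin{prop}\label{prop:split}
Assume that $-1$ is a square in $\ell$, and let $A\in\cT$. Then
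\begin{equation}\label{eq:split}
j(A)\cong\bigoplus_{k\ge0}\ell H_k(A)[k].
\end{equation}
The groups $H_k(A)$ are determined up to isomorphism by $j(A)$, and there is an isomorphism $H_0(A)\cong KH_0(A)$ sending $u_A$ to $[1_A]$.
\end{prop}
\begin{proof}
Factors $L_\infty$ may be ignored. By \eqref{eq:tri} and the Smith normal form, $j(L(E))$ is a direct sum of copies of $\ell$, of $\ell[1]$, and of objects $\ell(\Z/a)=j(L_{a+1})$ with $a$ a prime power, in accordance with \eqref{eq:split}. By \eqref{eq:tri} again, $j(L_{a+1}\otimes L_{b+1})$ is the cone of multiplication by $b$ on $j(L_{a+1})$. By Lemma \ref{lem:order} it is zero if $a$ and $b$ are coprime, and is $\ell(\Z/a)\oplus\ell(\Z/a)[1]$ if $a$ divides $b$. These are also the rules for tensor products of complexes of free abelian groups, so \eqref{eq:split} follows by induction on the number of factors. The same induction and \eqref{eq:tri} show that the product map $H_0(A)=\bigotimes_iK_0(L(E_i))\to KH_0(A)$ is an isomorphism. It sends $u_A$ to $[1_A]$.

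By \eqref{eq:split},
\[
KH_k(A)\cong H_k(A)\oplus N_k,\qquad N_k=\bigoplus_{i<k}KH_{k-i}(\ell H_i(A)).
\]
We claim that $N_k$ consists of those maps $\ell[k]\to j(A)$ which factor through an iterated extension of objects $\ell[i]$ with $i<k$. Such an extension has no nonzero map to $\ell H_k(A)[k]$, which gives one inclusion. For the other, $\ell H_i(A)[i]$ is itself such an extension if $i\le k-2$, and every map $\ell[k]\to\ell H_{k-1}(A)[k-1]$ factors through a sum of copies of $\ell[k-1]$. Thus $N_k$, and with it $H_k(A)\cong KH_k(A)/N_k$, depends only on $j(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:homology}]
By Proposition \ref{prop:split}, $j(A)\cong j(B)$ if and only if $H_*(A)\cong H_*(B)$. Only the summand $k=0$ of \eqref{eq:split} contributes to $KH_0$. So when $j(A)\cong j(B)$, every group isomorphism $KH_0(A)\cong KH_0(B)$ is induced by an isomorphism in $kk$. Hence there is a unital isomorphism $j(A)\cong j(B)$ if and only if $(H_*(A),u_A)\cong(H_*(B),u_B)$. Now apply Theorems \ref{thm:dual} and \ref{thm:main}.
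\end{proof}

\begin{ex}
Let $A=L_{d_1+1}\otimes\dots\otimes L_{d_n+1}$, with $n\ge1$ and all $d_i\ge1$, and put $d=\gcd(d_1,\dots,d_n)$. The complex of \eqref{intro:H} is a Koszul complex. So $H_k(A)=(\Z/d)^{\binom{n-1}{k}}$, and $u_A$ generates $H_0(A)$. Thus if $-1$ is a square in $\ell$, two such algebras become unitally homotopy equivalent after tensoring with $\cO$ if and only if they have the same $d$ and, when $d>1$, the same $n$.
\end{ex}

\end{document}
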